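\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Lipschitz spaces for arbitrary nonnegative potentials]{Lipschitz spaces adapted to Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\Delta+V$ in $\R^n$, $n\ge1$, with $0\le V\in L^1_{\rm loc}$, and let $\Lambda^W_{\alpha/2}$, $0<\alpha<2$, be the Lipschitz space defined by the heat semigroup of $\LL$. De Le\'on-Contreras and Torrea described this space by second differences when $n\ge3$, $V$ belongs to the reverse H\"older class $RH_q$ and $\alpha\le2-n/q$.

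We give a pointwise description, by spherical means of weighted second differences, for every $V$ and every $0<\alpha<2$, with constants independent of $V$. Ordinary second differences describe the space if and only if those of the single function $\LL^{-\alpha/2}1$ are $O(|z|^\alpha)$. We find the exact class of potentials for which this happens uniformly in the coupling constant. For $1\le\alpha<2$ it consists of the doubling potentials such that $r^{2-n-\alpha}\int_{B(x,r)}V$ is almost increasing in $r$, uniformly in $x$.

In general the spherical means cannot be replaced by a finite difference, of any order and with any coefficients, if $n\ge3$, or if $n=2$ and $\alpha\ge1/2$. The threshold $1/2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function on $\R^n$ can be measured by its differences, or by the speed at which its Gauss integral changes with time. By classical results of Taibleson and Stein, \cite{Taibleson,Stein}, both measurements agree: for bounded $f$ and $0<\alpha<2$, the quantity
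$$N_\alpha[f]=\sup_{z\ne0}\frac{\|f(\cdot+z)+f(\cdot-z)-2f\|_\infty}{|z|^\alpha}$$
is finite exactly when $\|\partial_te^{t\Delta}f\|_\infty\le Ct^{-1+\alpha/2}$.

Let $\LL=-\Delta+V$ and $W_t=e^{-t\LL}$. We write $V(E)=\int_EV$ and
$$\mu(x,r)=r^{2-n}V(B(x,r)),\qquad \rho(x)=\sup\{r>0:\mu(x,r)\le1\},$$
so that $\rho$ is Shen's critical radius, \cite{Shen95}. Our starting point is the following result of De Le\'on-Contreras and Torrea, \cite[Theorem 1.5]{DT}. If $n\ge3$, $V\in RH_q$ with $q>n/2$, and $0<\alpha\le2-n/q$, then the Lipschitz space defined by $W_t$ consists of the functions with $|f|\le C\rho^\alpha$ and $N_\alpha[f]<\infty$.

In this paper $n\ge1$, $0<\alpha<2$, and $V$ is \emph{any} nonnegative locally integrable function. We have three aims:
\begin{itemize}
\item To describe the heat Lipschitz space pointwise, with no hypothesis on $V$.
\item To determine the potentials for which the description by ordinary second differences remains true.
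\item To decide whether some other finite difference can take their place for the remaining potentials.
\end{itemize}

Functions are real valued, and $\GG$ is the class of measurable $f$ with $\int e^{-|x|^2/t}|f(x)|\,dx<\infty$ for all $t>0$.

\begin{definition}\label{spaces}
The space $\Lambda^W_{\alpha/2}$ consists of the $f\in\GG$ such that $W_tf\to0$ a.e.\ as $t\to\infty$ and
$$S_\alpha[f]=\sup_{t>0}t^{1-\alpha/2}\|\partial_tW_tf\|_\infty<\infty.$$
Its norm is $S_\alpha[f]$. For a measurable $\varrho:\R^n\to[0,\infty)$, the space $\Lambda^\alpha_\varrho$ is given by the norm $\|\varrho^{-\alpha}f\|_\infty+N_\alpha[f]$, where $0/0=0$.
\end{definition}

Under the hypotheses of \cite{DT}, $\Lambda^W_{\alpha/2}$ and $\Lambda^\alpha_\rho$ are the two spaces of that paper, up to equivalence of norms. For a general potential, the role of $\rho^\alpha$ is played by
$$u(x)=\frac\alpha2\int_0^\infty W_t1(x)\,t^{\alpha/2-1}\,dt\in[0,\infty],$$
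which is a constant multiple of $\LL^{-\alpha/2}1$.

\begin{definition}\label{means}
Let $X$ be Brownian motion with generator $\Delta$, started at $0$. Let $\tau_\Omega$ be its exit time from an open set $\Omega$, and $\tau_r=\tau_{B(0,r)}$. We set
$$\MM_rf(x)=\E\Big[e^{-\int_0^{\tau_r}V(x+X_s)ds}f(x+X_{\tau_r})\Big],\qquad
N^\LL_\alpha[f]=\sup_{r>0}\frac{\|\MM_rf-f\|_\infty}{r^\alpha}.$$
\end{definition}

In analytic terms, $\MM_rf(x)$ is the value at $x$ of the solution of $\LL h=0$ in $B(x,r)$ with boundary data $f$. Conditioning on the exit point, we see that $2(\MM_rf-f)(x)$ is the mean over $|z|=r$ of
$$k(x,z)f(x+z)+k(x,-z)f(x-z)-2f(x),$$
where the weights $0\le k\le1$ depend only on the restriction of $V$ to $B(x,r)$.

\begin{theorem}\label{A}
Let $0\le V\in L^1_{\rm loc}(\R^n)$ and $0<\alpha<2$. For every $f\in\GG$,
$$C^{-1}N^\LL_\alpha[f]\le S_\alpha[f]\le CN^\LL_\alpha[f],$$
where $C$ depends only on $n$ and $\alpha$. If $u<\infty$ a.e., then $f\in\GG$ belongs to $\Lambda^W_{\alpha/2}$ if and only if $\|f/u\|_\infty+N^\LL_\alpha[f]<\infty$, and this is an equivalent norm.
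\end{theorem}

We turn to ordinary second differences, and assume in the next two theorems that $V\not\equiv0$. We need a critical radius that depends on the order:
$$\rho_\alpha(x)=\sup\{R>0:\ \mu(x,r)\le(r/R)^\alpha\text{ for all }0<r\le R\},\qquad\sup\emptyset=0.$$

\begin{theorem}\label{B}
Let $0<\alpha<2$. The following conditions are equivalent, with constants that control each other in terms of $n$ and $\alpha$ only.
\begin{itemize}
\item[(a)] For some $\varrho$, $\Lambda^W_{\alpha/2}=\Lambda^\alpha_\varrho$ with equivalent norms.
\item[(b)] $u<\infty$ a.e.\ and $N_\alpha[u]<\infty$.
\item[(c)] $u\le C_0\rho_\alpha^\alpha$ a.e., for some constant $C_0$.
\end{itemize}
In that case $u\sim\rho_\alpha^\alpha$, and {\rm(a)} holds with $\varrho=\rho_\alpha$.
\end{theorem}

These conditions may be lost when $V$ is multiplied by a constant, see Remark \ref{hardy}, whereas the reverse H\"older condition is not affected. The optimal substitute for $RH_q$ is thus the class of potentials for which (a) holds uniformly in the coupling constant. It can be described with no reference to $\LL$.

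\begin{definition}
We say that $V$ satisfies $(G_\alpha)$ if, for some $C_1\ge1$,
$$\mu(x,r)\le C_1(r/R)^\alpha\mu(x,R),\qquad x\in\R^n,\ 0<r\le R.$$
We say that $V$ satisfies $(D_\alpha)$ if there is $K>0$ with the following property. For each bounded open set $\Omega\ni0$ with $\E\tau_\Omega^{\alpha/2}>K$, there is $C_\Omega$ such that
$$V(B(x,r))\le C_\Omega V(x+r\Omega),\qquad x\in\R^n,\ r>0.$$
\end{definition}

\begin{theorem}\label{C}
Let $0<\alpha<2$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] All the potentials $\lambda V$, $\lambda>0$, satisfy {\rm(a)} of Theorem \ref{B}, with constants independent of $\lambda$.
\item[(ii)] The same is true with $\varrho$ equal to Shen's critical radius of $\lambda V$.
\item[(iii)] $V$ satisfies $(G_\alpha)$ and $(D_\alpha)$.
\end{itemize}
The doubling condition $V(B(x,2r))\le CV(B(x,r))$ implies $(D_\alpha)$, and is equivalent to it when $1\le\alpha<2$.
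\end{theorem}

A potential in $RH_q$ is doubling and satisfies $(G_\alpha)$ for $\alpha\le2-n/q$, see \cite{Shen95}, so Theorem \ref{C} contains the theorem of \cite{DT}. It also applies to $V=|x_1|^{-\beta}$, $0<\beta<1$, exactly for $\alpha\le2-\beta$, although this potential is in no $RH_q$ with $q>n/2$ if $\beta\ge2/n$. For $\alpha<1$ it applies to every potential with convex sublevel sets, such as $e^{|x|^2}$ or the characteristic function of a half-space, see Remark \ref{convex}.

Our last result explains why Theorem \ref{A} uses whole spheres.

\begin{theorem}\label{D}
{\rm(i)} Let $n=2$, $0<\alpha<1/2$ and $u<\infty$ a.e. Then $f\in\GG$ belongs to $\Lambda^W_{\alpha/2}$ if and only if there is $A$ such that, for $x,y$ outside a null set,
\begin{equation}\label{twopoint}
|f(x)|\le Au(x),\qquad|u(y)f(x)-u(x)f(y)|\le A\big(u(x)+u(y)\big)|x-y|^\alpha.
\end{equation}
The best $A$ is comparable to $S_\alpha[f]$, with constants depending only on $\alpha$.

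{\rm(ii)} Let $n\ge3$ and $0<\alpha<2$, or $n=2$ and $1/2\le\alpha<2$. There is a smooth potential $V\ge1$ such that for no $N\ge1$ can one find $C$ and coefficients $c_j(x,z)$, with $\max_j|c_j(x,z)|=1$, satisfying
\begin{equation}\label{finite}
\Big|\sum_{j=0}^Nc_j(x,z)f(x+jz)\Big|\le CS_\alpha[f]\,|z|^\alpha\quad\text{for a.e. }(x,z),
\end{equation}
for all $f\in\Lambda^W_{\alpha/2}$.
\end{theorem}

Since $u$ is bounded when $V\ge1$, the threshold $1/2$ is sharp.

For reverse H\"older potentials and $\alpha<1$, the spaces $\Lambda^\alpha_\rho$ were introduced in \cite{BHS} and characterized by the Poisson semigroup in \cite{MSTZ}. After \cite{DT}, Littlewood--Paley and Carleson characterizations were obtained in \cite{HXH}, and versions for the Heisenberg group and for Dunkl operators in \cite{HHH,Hdunkl}. The closest work to ours is by Hejna-{\L}y\.zwa, \cite{H}, who treats all nonnegative potentials on the real line. There the bound $|f|\le C\rho^\alpha$ is imposed in the definition of the heat space. The two spaces are shown to agree for $\alpha\le1$, and for $1<\alpha<2$ exactly when $\mu(x,r)\le C(r/\rho(x))^\alpha$ for $r\le\rho(x)$. Proposition \ref{imposed} extends these results to all dimensions. In Theorems \ref{B} and \ref{C} the size of $f$ is part of the conclusion, as in \cite[Theorem 1.3]{DT}, and most of the work goes into it.

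Several ingredients have a history of their own. For $V=0$, descriptions of smoothness by averages are well known, see for instance \cite{DGYY}. Doubling together with $(G_\delta)$, for some $\delta>0$, is the hypothesis introduced by Shen in \cite{Shen99} to estimate fundamental solutions. Theorem \ref{C} shows that, for $\alpha\ge1$, this class with $\delta=\alpha$ is also necessary for our problem. The function $u$ is a fractional version of the landscape function $\LL^{-1}1$ of \cite{FM}, which was compared with $\rho^2$ in \cite{Poggi}. We also use Muller's walk on spheres, \cite{Muller}, and Burkholder's approach to moments of exit times, \cite{Burk}. We do not consider orders $\alpha\ge2$.

Section \ref{prelim} contains the basic properties of $\Lambda^W_{\alpha/2}$, and Sections \ref{secA}--\ref{secD} contain the proofs of the four theorems, in order. The letters $C,c$ stand for positive constants which may change from line to line. Unless further dependence is indicated, they depend only on $n$, $\alpha$ and the constants in the hypotheses. We always write $a=\alpha/2\in(0,1)$.

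\section{Heat Lipschitz spaces for a general potential}\label{prelim}

\subsection{Technical tools}

The operator $\LL$ is defined by its quadratic form, and a tilde marks the objects corresponding to $V=0$. Let $(\FF_t)$ be the filtration of $X$ and $X_t^*=\sup_{s\le t}|X_s|$. For a finite stopping time $\tau$ put
$$w^x_t=e^{-\int_0^tV(x+X_s)ds},\qquad U_\tau f(x)=\E[w^x_\tau f(x+X_\tau)].$$
Then $\MM_r=U_{\tau_r}$. The Feynman--Kac formula, \cite{Simon}, says that $W_t=U_t$, and we use it to define $W_tf$ at every point. The kernel of $W_t$ is symmetric and satisfies
$$0\le W_t(x,y)\le\tilde W_t(x-y),\qquad|\partial_t^kW_t(x,y)|\le C_kt^{-k-n/2}e^{-c_k|x-y|^2/t},$$
with constants independent of $V$, see \cite{DOY}. Hence $W_t$ is a semigroup on $\GG$, it can be differentiated under the integral sign, and
\begin{equation}\label{analytic}
\|\partial_tW_tg\|_\infty\le Ct^{-1}\|g\|_\infty.
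\end{equation}

We have $\E\tau_r=r^2/(2n)$, so $\E\tau_r^a\le r^\alpha$. The Burkholder--Davis--Gundy inequalities state that
\begin{equation}\label{BDG}
\E(X^*_\tau)^\alpha\sim\E\tau^{a}
\end{equation}
for every stopping time, see \cite{Burk}. The Green function of $B(0,r)$ with pole at $0$ is $c_n\int_{|y|}^rs^{1-n}ds$, and therefore
\begin{equation}\label{green}
\E\int_0^{\tau_r}V(x+X_s)\,ds=c_n\int_0^r\mu(x,s)\frac{ds}s.
\end{equation}
By \emph{rescaling} we mean replacing $V$ by $r^2V(x+r\,\cdot)$. This replaces $u$ by $r^{-\alpha}u(x+r\,\cdot)$ and $\mu(y,s)$ by $\mu(x+ry,rs)$.

We call a finite stopping time $\tau$ \emph{tame} if $X^*_\tau\le R+X^*_t$ for some constants $R,t$. We also set
$$[f]=\sup_{t>0}t^{-a}\|W_tf-f\|_\infty.$$

\begin{lemma}\label{tame}
Let $f\in\GG$.
\begin{itemize}
\item[(i)] If $\tau$ is tame, then $U_\tau f\in L^1_{\rm loc}$, and its a.e.\ class depends only on that of $f$. If the stopping times $\sigma_j\le\tau$ converge a.s.\ to $\sigma$, then $U_{\sigma_j}f\to U_\sigma f$ in $L^1_{\rm loc}$.
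\item[(ii)] Let $\sigma\le\sigma'$ be tame, and let $h\ge0$ be $\FF_\sigma$-measurable. If $\sigma'=\sigma+h$, then $\|U_{\sigma'}f-U_\sigma f\|_\infty\le[f]\,\E h^a$. If $\sigma'=\inf\{t\ge\sigma:|X_t-X_\sigma|=h\}$, then $\|U_{\sigma'}f-U_\sigma f\|_\infty\le N^\LL_\alpha[f]\,\E h^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For a ball $B$ and $\varepsilon>0$ we have $\int_B|f(x+z)|dx\le C_{f,B,\varepsilon}e^{\varepsilon|z|^2}$, and $\E e^{\varepsilon(X_\tau^*)^2}<\infty$ if $\varepsilon$ is small. Fubini's theorem gives the first assertion. Now fix a path. Since $\int_B\int_0^tV(x+X_s)\,ds\,dx<\infty$, the function $t\mapsto w_t^x$ is continuous for a.e.\ $x$. Translations are continuous in $L^1_{\rm loc}$, so $w^x_{\sigma_j}f(x+X_{\sigma_j})\to w^x_\sigma f(x+X_\sigma)$ in $L^1(B,dx)$. Dominated convergence proves (i).

By the strong Markov property, the difference in (ii) equals, for a.e.\ $x$,
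$$\E\big[w_\sigma^x(W_hf-f)(x+X_\sigma)\big]\quad\text{or}\quad\E\big[w_\sigma^x(\MM_hf-f)(x+X_\sigma)\big].$$
For each path, the integrand is bounded for a.e.\ $x$ by $[f]h^a$ or by $N_\alpha^\LL[f]h^\alpha$, respectively. We conclude by Fubini's theorem.
\end{proof}

\begin{lemma}\label{equiv}
For $f\in\GG$ we have $[f]\sim S_\alpha[f]$.
\end{lemma}

\begin{proof}
By Lemma \ref{tame}, $W_tf\to f$ in $L^1_{\rm loc}$ as $t\to0$. Integrating $\partial_tW_tf$ we get $[f]\le S_\alpha[f]/a$. The other inequality follows from \eqref{analytic} and the identity
$$\partial_tW_tf=\frac1t\int_0^t(\partial_tW_t)(f-W_sf)\,ds+\frac1tW_t(W_tf-f).\qedhere$$
\end{proof}

\subsection{The size of the functions in $\Lambda^W_{\alpha/2}$}

For a bounded Borel function $b=b_t(x)$ on $(0,\infty)\times\R^n$ put
$$I_Rb=\int_0^RW_tb_t\,d(t^a),\qquad u_R=I_R1,\qquad u_\infty=u.$$

\begin{lemma}\label{size}
\begin{itemize}
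\item[(i)] For $R<\infty$, $S_\alpha[I_Rb]\le C\|b\|_\infty$.
\item[(ii)] If $f\in\Lambda^W_{\alpha/2}$, then $f=\lim_{R\to\infty}I_Rb$ a.e., for some $b$ with $\|b\|_\infty\le CS_\alpha[f]$. In particular, $|f|\le CS_\alpha[f]u$ a.e.
\item[(iii)] If $\tau$ is a finite stopping time and $0<R\le\infty$, then at every point
\begin{equation}\label{super}
U_\tau u_R\le u_R\le\E\tau^a+U_\tau u_R.
\end{equation}
Moreover, $W_tu(x)\to0$ as $t\to\infty$ whenever $u(x)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{analytic}, $\|W_{t+s}b_t-W_tb_t\|_\infty\le C\min(1,s/t)\|b\|_\infty$. Integrating in $t$ and using Lemma \ref{equiv} we obtain (i). For (ii) take $b_t=-\frac2at^{1-a}\partial_tW_tf$, so that $I_Rb=f-W_{2R}f$.

The strong Markov property gives $U_\tau u_R(x)=\E\int_0^Rw^x_{\tau+t}\,d(t^a)$. The first inequality in \eqref{super} holds because $w_t^x$ is nonincreasing. The second one holds because $t^{a-1}$ is decreasing:
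$$\int_0^Rw^x_t\,d(t^a)\le\tau^a+\int_0^Rw^x_{\tau+t}\,a(\tau+t)^{a-1}dt\le\tau^a+\int_0^Rw^x_{\tau+t}\,d(t^a).$$
If $u(x)<\infty$, then $W_t1(x)$ decreases to $0$. So $W_tu(x)=\int_0^\infty W_{t+s}1(x)\,d(s^a)$ tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{From the semigroup to stopping times}

\begin{proposition}\label{stop}
If $f\in\GG$ and $\tau$ is tame, then $\|U_\tau f-f\|_\infty\le C[f]\,\E\tau^a$.
\end{proposition}

\begin{proof}
By Lemma \ref{tame}(i) we may assume that $\tau$ is bounded. Let $\sigma$ be the least number $2^j$, $j\in\mathbb Z$, with $2^j\ge\tau$, and $\sigma=0$ if $\tau=0$. Consider the two nondecreasing sequences of stopping times
$$\min(\sigma,2^j)\qquad\text{and}\qquad\min(\sigma,2^j\lceil2^{-j}\tau\rceil),\qquad j\in\mathbb Z.$$
Both equal $\sigma$ for large $j$. As $j\to-\infty$, the first tends to $0$ and the second to $\tau$. In each of them, the increment from $j$ to $j+1$ is at most $2^j\chi_{\{\tau>2^j\}}$ and is measurable at the $j$-th time. Indeed, it equals $2^j\chi_{\{\sigma>2^j\}}$ in the first sequence, and it is a function of $\tau$ in the second. By Lemma \ref{tame}, both $\|U_\sigma f-f\|_\infty$ and $\|U_\sigma f-U_\tau f\|_\infty$ are at most
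$$[f]\sum_{j\in\mathbb Z}2^{ja}\,\PP(\tau>2^j)\le C[f]\,\E\tau^a.\qedhere$$
\end{proof}

\subsection{From spheres to the semigroup}

\begin{proposition}\label{walk}
If $f\in\GG$, then $[f]\le CN^\LL_\alpha[f]$.
\end{proposition}

\begin{proof}
Fix $t>0$ and $r=\sqrt t$. We shall reach the same stopping time by two walks on spheres, one starting at time $0$ and the other at time $t$.

Let $\sigma_0=0$ and $\sigma_{j+1}=\inf\{s\ge\sigma_j:|X_s-X_{\sigma_j}|=r\}$. Let $J$ be the first index with $\sigma_J>t$, and $\sigma=\sigma_J$. This time is tame, since $X^*_\sigma\le r+X_t^*$. By independence and scaling,
$$\E J=\sum_{j\ge0}\PP(\sigma_j\le t)\le e\sum_{j\ge0}(\E e^{-\tau_1})^j=C.$$
We apply Lemma \ref{tame} to the times $\sigma_{\min(j,J)}$, with radii $r\chi_{\{j<J\}}$, and get
\begin{equation}\label{first}
\|U_\sigma f-f\|_\infty\le CN^\LL_\alpha[f]\,r^\alpha.
\end{equation}

The point $Y=X_{\sigma_{J-1}}$ is $\FF_t$-measurable, $X_t\in B(Y,r)$, and $\sigma$ is the first exit time from this ball after $t$. Put $\theta_0=t$ and
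$$d_j=r-|X_{\theta_j}-Y|,\qquad\theta_{j+1}=\inf\{s\ge\theta_j:|X_s-X_{\theta_j}|=d_j/2\}.$$
The times $\theta_j$ increase and are smaller than $\sigma$. The paths are continuous, so $d_j=2|X_{\theta_{j+1}}-X_{\theta_j}|\to0$, and hence $\theta_j\to\sigma$.

Write $X_{\theta_j}-Y=|X_{\theta_j}-Y|\nu$ and $X_{\theta_{j+1}}-X_{\theta_j}=d_j\omega/2$, with $|\nu|=|\omega|=1$. Then $d_{j+1}\le d_j(1-\omega\cdot\nu/2)$, and $\omega$ is uniformly distributed given $\FF_{\theta_j}$. By strict concavity, the mean $\gamma$ of $(1-\omega\cdot\nu/2)^a$ over the sphere is less than $1$. Thus $\E d_j^\alpha\le r^a\,\E d_j^a\le\gamma^jr^\alpha$, and Lemma \ref{tame} gives
$$\|U_\sigma f-W_tf\|_\infty\le N_\alpha^\LL[f]\sum_{j\ge0}\E d_j^\alpha\le CN^\LL_\alpha[f]\,r^\alpha.$$
Together with \eqref{first}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{stop} with $\tau=\tau_r$, Proposition \ref{walk} and Lemma \ref{equiv} give $N_\alpha^\LL[f]\sim[f]\sim S_\alpha[f]$. The last statement follows from parts (ii) and (iii) of Lemma \ref{size}.
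\end{proof}

\section{Comparison with the classical spaces. Proof of Theorem \ref{B}}\label{secB}

We use the classical characterization in the following form: if $(1+|\cdot|)^{-\alpha}f$ is bounded, then
\begin{equation}\label{classical}
N_\alpha[f]\sim\tilde S_\alpha[f]\sim\sup_{t>0}t^{-a}\|\tilde W_tf-f\|_\infty.
\end{equation}
The first equivalence is \cite[Theorem 3.6]{DT}, whose proof compares the two seminorms directly. The second is Lemma \ref{equiv} for $V=0$.

\begin{lemma}\label{positive}
Let $0\le f<\infty$ a.e.\ and $N_\alpha[f]\le A$. Then
\begin{equation}\label{slow}
f(y)\le2f(x)+A|x-y|^\alpha\quad\text{for a.e. }(x,y),
\end{equation}
and in particular $(1+|\cdot|)^{-\alpha}f\in L^\infty$. If also $[f]\le A$, then $f\le CA\rho_\alpha^\alpha$ a.e.
\end{lemma}

\begin{proof}
To get \eqref{slow}, drop the term $f(x-z)\ge0$ from the second difference. For the last assertion let $A=1$. We have
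$$1-w_t^x=\int_0^tV(x+X_s)\,e^{-\int_s^tV(x+X_v)dv}\,ds$$
a.s., for a.e.\ $x$. This gives the perturbation formula, and with \eqref{classical} we obtain
$$\int_0^t\tilde W_s(VW_{t-s}f)(x)\,ds=\tilde W_tf(x)-W_tf(x)\le Ct^a$$
for a.e.\ $x$ and all $t=r^2$ with $r$ rational. Suppose that $r^\alpha\le f(x)/6$. By \eqref{slow} with the variables exchanged, a.e.\ in $B(x,r)$ we have
$$W_{t-s}f\ge f-r^\alpha\ge\tfrac12f(x)-\tfrac32r^\alpha\ge\tfrac14f(x).$$
Keeping only $t/2<s<t$ in the integral, we get $f(x)\mu(x,r)\le Cr^\alpha$. By continuity this holds for all $r$ with $r^\alpha\le f(x)/6$, so $\rho_\alpha(x)^\alpha\ge cf(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a)$\Rightarrow$(b). The functions $g_R=I_R\chi_{B(0,R)}$ are bounded and integrable, so $W_tg_R\to0$. By Lemma \ref{size}(i) they are uniformly bounded in $\Lambda^W_{\alpha/2}$. Hence $g_R\le C\varrho^\alpha$ and $N_\alpha[g_R]\le C$. Since $g_R$ increases to $u$, (b) follows.

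(b)$\Rightarrow$(a) and (c). By \eqref{super} we have $[u]\le1$, so Lemma \ref{positive} gives (c) and shows that $(1+|\cdot|)^{-\alpha}u$ is bounded. The kernel of $\tilde W_t-W_t$ is nonnegative. Therefore, if $|f|\le u$,
$$|\tilde W_tf-W_tf|\le(\tilde W_tu-u)+(u-W_tu)\le Ct^a.$$
By \eqref{classical} and Lemma \ref{equiv}, $\|f/u\|_\infty+N_\alpha[f]\sim\|f/u\|_\infty+S_\alpha[f]$. Parts (ii) and (iii) of Lemma \ref{size} now give (a), with $\varrho^\alpha=u$ a.e.

(c)$\Rightarrow$(b). For every $r$ we have $\rho_\alpha(x)^\alpha\le r^\alpha\max(1,1/\mu(x,r))$. Since $V\not\equiv0$, both $\rho_\alpha$ and $u$ are locally bounded. Let $0\le\varphi\in C_c^\infty$. It\^o's formula gives $\varphi-W_t\varphi=\int_0^tW_s(\LL\varphi)\,ds$ a.e., so by symmetry
$$0\le\int(u-W_tu)\varphi\,dx=\int_0^t\int(W_su)\,\LL\varphi\,dx\,ds.$$
We divide by $t$ and let $t\to0$, using \eqref{super}. It follows that $\Delta u\le Vu$ in the sense of distributions.

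Fix a Lebesgue point $x$ of $u$. Let $\Phi(s)$ be the mean of $u$ on $B(x,s)$ and $m(s)$ its essential supremum there. For a smooth function $v$, the derivative in $s$ of its mean on $B(x,s)$ is the mean of $(2s)^{-1}(s^2-|\cdot-x|^2)\Delta v$. Mollifying $u$, we deduce that
$$\Phi(r)-\Phi(r_0)\le C\int_{r_0}^rm(s)\mu(x,s)\frac{ds}s,\qquad0<r_0<r.$$
Suppose that $\Phi(s)>C_0(2s)^\alpha$. By (c), there is $y\in B(x,s)$ with $\rho_\alpha(y)>2s$ and $C_0\rho_\alpha(y)^\alpha\ge m(s)/2$. Then
$$\mu(x,s)\le2^{n-2}\mu(y,2s)\le Cs^\alpha/m(s).$$
Given $r$, take as $r_0$ the largest $s\le r$ with $\Phi(s)\le C_0(2s)^\alpha$, or let $r_0\to0$ if there is none. In both cases $\Phi(r)\le u(x)+Cr^\alpha$. The Gauss kernel is an average of normalized characteristic functions of balls, so
$$u-t^a\le W_tu\le\tilde W_tu\le u+Ct^a$$
at every Lebesgue point. Fix one such point $x_0$. For $t=1+|x-x_0|^2$,
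$$u(x)\le\tilde W_tu(x)+t^a\le C\tilde W_{2t}u(x_0)+t^a\le Cu(x_0)+Ct^a.$$
Thus \eqref{classical} applies to $u$, and $N_\alpha[u]\le C$.

It remains to see that $u\ge c\rho_\alpha^\alpha$. If $R=\rho_\alpha(x)>0$, Jensen's inequality and \eqref{green} give
$$u(x)\ge\E[\tau_R^aw^x_{\tau_R}]\ge\exp\big(a\,\E\log\tau_R-c_n/\alpha\big)=cR^\alpha.\qedhere$$
\end{proof}

The question is simpler if a size condition is imposed on both spaces.

\begin{proposition}\label{imposed}
Let $\varrho\ge0$ be a Lipschitz function on $\R^n$. The norm $\|\varrho^{-\alpha}f\|_\infty+S_\alpha[f]$ is equivalent to that of $\Lambda^\alpha_\varrho$ if and only if $\varrho\le C\rho_\alpha$ a.e.
\end{proposition}

\begin{proof}
By \eqref{green}, $1-\MM_r1\le C\min(1,(r/\rho_\alpha)^\alpha)$. If $\varrho\le C\rho_\alpha$ and $|f|\le\varrho^\alpha$, then
$$|\tilde\MM_rf-\MM_rf|\le C(\varrho+r)^\alpha(1-\MM_r1)\le Cr^\alpha.$$
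Now apply Theorem \ref{A} to the potentials $V$ and $0$, and use \eqref{classical}.

For the converse we test on bump functions, as in \cite{H}. If $\varrho(x_0)>0$, there is a smooth $f\ge0$, supported in $B(x_0,c\varrho(x_0))$ and equal to $\varrho(x_0)^\alpha$ near $x_0$, whose norm in $\Lambda^\alpha_\varrho$ is at most $C$. Lemma \ref{positive} gives $\varrho\le C\rho_\alpha$ a.e.\ near $x_0$.
\end{proof}

For $n=1$ the function $\rho$ is Lipschitz, and $\rho_\alpha=\rho$ if $\alpha\le1$. The choice $\varrho=\rho$ then gives the results of \cite{H} quoted in the introduction.

\begin{remark}\label{hardy}
Let $n\ge3$ and $V=\lambda|x|^{-2}$, where $\lambda=\gamma(\gamma+n-2)$, $\gamma>0$. It is known that $W_t1(x)\sim\min(1,|x|/\sqrt t)^\gamma$, see \cite{MS}. By homogeneity, $u$ is a multiple of $|x|^\alpha$ if $\alpha<\gamma$, and it is infinite a.e.\ otherwise. So the conditions of Theorem \ref{B} hold exactly when $\alpha<\gamma$, while $(G_\alpha)$ always fails. The uniformity in $\lambda$ is thus an essential part of Theorem \ref{C}.
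\end{remark}

\section{The optimal class of potentials. Proof of Theorem \ref{C}}\label{secC}

Since (ii) implies (i), we have to prove (i)$\Rightarrow$(iii), (iii)$\Rightarrow$(ii), and the assertions on doubling.

\subsection{Necessity}

\begin{lemma}\label{lower}
Let $\Omega\ni0$ be bounded and open, $\E\tau_\Omega^a>K$, and $\varepsilon>0$. There is $\kappa>0$, independent of $V$, $x$ and $r$, with the following property. If $r^{2-n}V(x+r\Omega)\le\kappa$, then $u>Kr^\alpha$ on a subset of $B(x,\varepsilon r)$ of positive measure.
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$. By monotone convergence there are an open set $\Omega'\Subset\Omega$ and $T<\infty$ such that $\tau=\min(\tau_{\Omega'},T)$ satisfies $\E\tau^a>K$. We may assume that $\overline{\Omega'}+B(0,\varepsilon)\subset\Omega$. We have
$$u(y)\ge\E[\tau^aw_\tau^y]\ge\E\tau^a-T^a\,\E\int_0^\tau V(y+X_s)\,ds.$$
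Hence the mean of $u$ on $B(0,\varepsilon)$ is at least $\E\tau^a-T^{a+1}\kappa/|B(0,\varepsilon)|$. This exceeds $K$ if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(iii)}]
A superscript $\lambda$ refers to the potential $\lambda V$. By Theorem \ref{B}, $N_\alpha[u^\lambda]\le A$ and $u^\lambda\le C_0(\rho^\lambda_\alpha)^\alpha$ a.e., with $A$ and $C_0$ independent of $\lambda$.

Let $K=2^\alpha C_0$ and $\E\tau^a_\Omega>K$, and apply Lemma \ref{lower} with $\varepsilon=1$. If $\lambda r^{2-n}V(x+r\Omega)\le\kappa$, there is $y\in B(x,r)$ with $\rho_\alpha^\lambda(y)>2r$. Then
$$\lambda V(B(x,r))\le\lambda V(B(y,2r))\le(2r)^{n-2}.$$
Taking the supremum over these $\lambda$ we get $(D_\alpha)$, with $C_\Omega=2^{n-2}/\kappa$.

Next apply the lemma to $\Omega=B(0,1)$, with $K_0=\frac12\E\tau_1^a$ in place of $K$ and with $A\varepsilon^\alpha\le K_0/2$. For a.e.\ $x$ the following argument is valid for all $R$ and all rational $\lambda>0$. If $\lambda\mu(x,R)\le\kappa$, then \eqref{slow} gives $u^\lambda(x)\ge K_0R^\alpha/4$. Hence $\rho_\alpha^\lambda(x)\ge cR$, that is, $\lambda\mu(x,r)\le(r/(cR))^\alpha$ for $r\le cR$. Taking the supremum over these $\lambda$,
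$$\mu(x,r)\le\kappa^{-1}(r/(cR))^\alpha\mu(x,R),\qquad r\le cR.$$
By continuity this holds for every $x$. For $cR<r\le R$, $(G_\alpha)$ is trivial.
\end{proof}

\subsection{Sufficiency}

Assume $(G_\alpha)$ and $(D_\alpha)$. These conditions, with their constants $C_1$, $K$, $C_\Omega$, are invariant under rescaling and under $V\mapsto\lambda V$. By $(G_\alpha)$ we have $0<\rho<\infty$, $\mu(x,\rho(x))=1$ and $C_1^{-1/\alpha}\rho\le\rho_\alpha\le\rho$. In view of Theorem \ref{B}, it is enough to prove that
\begin{equation}\label{goal}
u\le C\rho^\alpha,
\end{equation}
where $C$ depends on $V$ only through those constants. Fix $\Gamma\ge2$ such that
\begin{equation}\label{move}
\mu(y,R)\ge\mu(x,r)\qquad\text{if }R\ge\Gamma r\text{ and }|x-y|\le R/2.
\end{equation}
This is possible by $(G_\alpha)$, because $\mu(y,R)\ge2^{2-n}\mu(x,R/2)$.

We first show that a path starting in a ball of large mass soon finds a much smaller ball on which $\mu\ge1$.

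\begin{lemma}\label{heavy}
Given $T\ge1$ and $0<\delta<1$, there is $M=M(T,\delta)\ge1$ with the following property. If $\mu(x,r)\ge M$, there is a stopping time $\sigma\le\tau_{Tr}$ such that
$$\E\sigma^a\le Kr^\alpha,\qquad\E(X^*_\sigma)^\alpha\le K_1r^\alpha,\qquad\mu(x+X_\sigma,\delta r)\ge1\ \text{ on }\{\sigma<\tau_{Tr}\}.$$
The constant $K_1$ depends only on $n$, $\alpha$ and $K$.
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$. Fix a cover of $B(0,T)$ by $m$ closed cubes of diameter less than $\delta$. Remove from $B(0,T)$ the cubes $Q$ with $V(Q)\ge\delta^{n-2}$, call $\Omega$ the remaining open set, and let $\sigma=\tau_\Omega$ (so $\sigma=0$ if $0\notin\Omega$). The third property is clear, and $V(\Omega)\le m\delta^{n-2}$. If $\E\sigma^a>K$, then $(D_\alpha)$ gives $\mu(0,1)\le C_\Omega m\delta^{n-2}$. Only finitely many sets $\Omega$ can occur, so this is impossible when $M$ is large. The second property follows from the first and \eqref{BDG}.
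\end{proof}

Write $p(x,R)=\MM_R1(x)=\E w^x_{\tau_R}$, a nonincreasing function of $R$.

\begin{lemma}\label{kill}
There are $H>1$ and $0<\theta<1$ such that $p(x,H^kr)\le(1-\theta)^k$ for all integers $k\ge0$, whenever $\mu(x,r)\ge1$.
\end{lemma}

\begin{proof}
Choose $T_0\ge1$ with $K_1T_0^{-\alpha}\le1/2$, and set
$$T=2T_0+1,\qquad H=T\Gamma+1,\qquad M=M(T_0,H^{-4}/2).$$
The number $\theta\le1/3$ will be chosen in Step 1. A pair $(x,r)$ with $\mu(x,r)\ge1$ will be called \emph{good} if $p(x,Tr)\le1-\theta$, and \emph{bad} otherwise.

Let $\mu(z,s)\ge1$ and $R\ge s$. If $|y-z|=R$, then $\mu(y,\Gamma R)\ge1$ by \eqref{move}, and $B(y,T\Gamma R)\subset B(z,HR)$. By the strong Markov property,
\begin{equation}\label{iterate}
p(z,HR)\le(1-\theta)p(z,R)\quad\text{if all the pairs }(y,\Gamma R),\ |y-z|=R,\text{ are good}.
\end{equation}
So it suffices to show that there are no bad pairs.

\emph{Step 1. If $\mu(x,r)\ge1$ and $\mu(x,2r)<M$, then $(x,r)$ is good.} Let $V'=V\chi_{B(x,r)}$. We claim that
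$$s^{2-n}V'(B(y,s))\le C(s/r)^\alpha,\qquad y\in\R^n,\ 0<s\le2Tr.$$
For $s\ge r/2$ this follows from $V'(\R^n)\le M(2r)^{n-2}$. If $s<r/2$ and $B(y,s)$ contains a point $y'\in B(x,r)$, it follows from $(G_\alpha)$ and the inclusions $B(y,s)\subset B(y',2s)\subset B(y',r)\subset B(x,2r)$.

Let $Z=\int_0^{\tau_{Tr}}V'(x+X_s)\,ds$. Formula \eqref{green} for $V'$ gives $c\le\E Z<\infty$. Together with the claim and the Markov property, it also gives
$$\E Z^2=2\,\E\int_0^{\tau_{Tr}}V'(x+X_s)\int_s^{\tau_{Tr}}V'(x+X_v)\,dv\,ds\le2C_2\,\E Z$$
for some $C_2\ge1$. With $\eta=1/(2C_2)$,
$$p(x,Tr)\le\E e^{-\eta Z}\le1-\eta\,\E Z+\eta^2C_2\,\E Z\le1-c\eta/2.$$
We take $\theta=\min(c\eta/2,1/3)$.

\emph{Step 2. If $(x,r)$ is bad, there is a bad pair $(x',r')$ with $r'\le r/2$ and $|x'-x|\le Tr$.} Suppose that there is none. By Step 1, $\mu(x,2r)\ge M$. Let $\sigma$ be given by Lemma \ref{heavy} for the radius $2r$. By Chebyshev's inequality, the event $F=\{\sigma<\tau_{2T_0r}\}$ has probability at least $1/2$. On $F$, the point $z=x+X_\sigma$ satisfies $\mu(z,H^{-4}r)\ge1$ and $B(z,r)\subset B(x,Tr)$. Since $\Gamma/H\le1/2$, we can apply \eqref{iterate} with $R=H^{-4}r,\dots,H^{-1}r$. This gives $p(z,r)\le(1-\theta)^4\le1-2\theta$. By the strong Markov property at $\sigma$,
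$$p(x,Tr)\le1-2\theta\,\PP(F)\le1-\theta,$$
which is a contradiction.

If a bad pair existed, Step 2 would produce a bounded sequence $x_j$ and radii $r_j\to0$ with $1\le\mu(x_j,r_j)\le C_1r_j^\alpha\mu(x_j,1)$ for large $j$. This is impossible, since $V$ is locally integrable.
\end{proof}

Lemma \ref{kill} gives only a small power of decay. We reach the exponent $\alpha$ by using Lemma \ref{heavy} a second time.

\begin{proof}[Proof of \eqref{goal}]
Choose $T_1>\Gamma$ with $\alpha\log(T_1/\Gamma)>4^{\alpha+1}K_1$. Then choose $k\ge1$ with $(1-\theta)^k\le\frac14(4T_1)^{-\alpha}$, and let $M=M(T_1,H^{-k})$. For fixed $r_0>0$ and $R<\infty$ put
$$Q=\sup\{r^{-\alpha}u_R(x):\ r\ge r_0,\ \mu(x,r)\ge M\}.$$
This is finite, because $u_R\le R^a$.

Let $r\ge r_0$ and $\mu(x,r)\ge M$, and let $\sigma$ be given by Lemma \ref{heavy}. Since
$$\alpha\int_\Gamma^{T_1}T^\alpha\,\PP(X^*_\sigma\ge Tr)\frac{dT}T\le K_1,$$
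there is $T\in[\Gamma,T_1]$ with $\PP(\tau_{Tr}\le\sigma)\le\frac14(4T)^{-\alpha}$. Define a stopping time by
$$\tau=\begin{cases}\tau_{Tr}&\text{if }\tau_{Tr}\le\sigma,\\ \inf\{t\ge\sigma:|X_t-X_\sigma|=r\}&\text{otherwise.}\end{cases}$$
Then $\E\tau^a\le(K+1)r^\alpha$. In the second case $\mu(x+X_\sigma,H^{-k}r)\ge1$, so Lemma \ref{kill} gives
$$\E w^x_\tau\le\PP(\tau_{Tr}\le\sigma)+(1-\theta)^k\le\tfrac12(4T)^{-\alpha}.$$
Moreover $|X_\tau|\le2Tr$. By \eqref{move}, $\mu(x+X_\tau,4Tr)\ge M$, and therefore $u_R(x+X_\tau)\le Q(4Tr)^\alpha$. Now \eqref{super} yields
$$u_R(x)\le(K+1)r^\alpha+\tfrac12Qr^\alpha.$$
Hence $Q\le2(K+1)$. Letting $R\to\infty$ and $r_0\to0$, we get $u(x)\le2(K+1)r^\alpha$ whenever $\mu(x,r)\ge M$. By $(G_\alpha)$ we may take $r=(C_1M)^{1/\alpha}\rho(x)$.
\end{proof}

\subsection{Condition $(D_\alpha)$ versus doubling}

Doubling implies $(D_\alpha)$, because $\Omega$ contains a ball centered at $0$.

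Conversely, assume $(D_\alpha)$ with $\alpha\ge1$. The exit time $\tau$ from a half-space containing $0$ satisfies $\PP(\tau>t)\sim t^{-1/2}$ for large $t$, so $\E\tau^a$ is finite only if $\alpha<1$. For $|\nu|=1$, the balls $\Omega_\nu=B(-(R-\frac12)\nu,R)$ increase to the half-space $\{y\cdot\nu<\frac12\}$ as $R\to\infty$. Thus we can fix $R\ge1$ with $\E\tau_{\Omega_\nu}^a>K$, and $(D_\alpha)$ says that
$$V\big(B(z+(R-\tfrac12)r\nu,r)\big)\le C_\nu V(B(z,Rr)),\qquad z\in\R^n,\ r>0.$$
Finitely many of the balls $B((R-\frac12)\nu,1)$ cover $\{R\le|y|\le R+\frac14\}$. Hence $V(B(z,(R+\frac14)r))\le CV(B(z,Rr))$, and iteration gives the doubling condition. The proof of Theorem \ref{C} is complete.\qed

\begin{remark}\label{convex}
Suppose that all the sets $\{V<s\}$ are convex, and let $m$ be the mean of $V$ on $B(x,r)$. Some point of this ball is outside $\{V<m\}$. By separation, $V\ge m$ on a half-space $\{y:(y-x)\cdot\nu>r\}$ with $|\nu|=1$. So $V(B(x,R))\ge cmR^n$ for $R\ge2r$, and $(G_\alpha)$ holds for all $\alpha<2$.

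Let $\alpha<1$ and $K=\E\tau^a_{\{y_1<1\}}<\infty$. If $\E\tau_\Omega^a>K$, then $|\Omega\cap\{y\cdot\nu>1\}|$ is a positive continuous function of $\nu$. Hence $V(x+r\Omega)\ge c_\Omega mr^n$, which is $(D_\alpha)$. In particular, doubling is not necessary in Theorem \ref{C} for any $\alpha<1$.
\end{remark}

\section{Finite differences. Proof of Theorem \ref{D}}\label{secD}

\subsection{The plane}

We need Beurling's estimate, see \cite[Section 3.8]{Lawler}. Let $0<d<s$, and let a curve in $\R^2$ join $B(m,d)$ to $\partial B(m,s)$. Then Brownian motion started in $B(m,d)$ reaches $\partial B(m,s)$ before hitting the curve with probability at most $C(d/s)^{1/2}$.

\begin{lemma}\label{nodal}
Let $n=2$, $\alpha<1/2$ and $g=I_Rb$, with $R<\infty$. Then
$$\min(g(x),-g(y))\le C\|b\|_\infty|x-y|^\alpha,\qquad x,y\in\R^2.$$
\end{lemma}

\begin{proof}
The functions $I_Rb$ associated with $\min(V,k)$ converge to $g$ at every point as $k\to\infty$, so we may assume that $V$ is bounded. Then $W_t$ maps $L^\infty$ into continuous functions, and $g$ is bounded and continuous. Also $\int_0^t\E|V(x+X_s)-V(x'+X_s)|\,ds\to0$ as $x'\to x$. Hence $U_\tau g$ is continuous for each bounded stopping time $\tau$. By Proposition \ref{stop} and Lemma \ref{size}(i), for each such $\tau$ and at \emph{every} point,
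\begin{equation}\label{everywhere}
|g-U_\tau g|\le C\|b\|_\infty\E\tau^a.
\end{equation}

We may suppose that $g(x)>0>g(y)$. Let $\Omega_1\ni x$ and $\Omega_2\ni y$ be the corresponding components of $\{g\ne0\}$. Put $m=(x+y)/2$, $d=|x-y|$ and $R_i=\sup_{z\in\Omega_i}|z-m|\le\infty$. By symmetry we may assume that $R_1\le R_2$. Let $\tau$ be the exit time of $x+X$ from $\Omega_1$.

If $d<s<R_1$, then $\Omega_2$ contains a curve from $y$ to $\partial B(m,s)$, and $x+X$ does not hit this curve up to time $\tau$. Therefore
$$\PP(X_\tau^*>s+d)\le C(d/s)^{1/2}.$$
For $s\ge R_1$ this probability is $0$. Since $\alpha<1/2$, \eqref{BDG} gives $\E\tau^a\le Cd^\alpha$. In particular $\tau<\infty$ and $g(x+X_\tau)=0$ a.s. We apply \eqref{everywhere} to $\min(\tau,t)$ at the point $x$ and let $t\to\infty$. The result is $g(x)\le C\|b\|_\infty d^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}{\rm(i)}]
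Note that $u>0$ a.e., because $w_t^x>0$ a.s.\ for a.e.\ $x$. Let $f\in\Lambda^W_{\alpha/2}$ and take $b$ from Lemma \ref{size}(ii), which gives the first inequality in \eqref{twopoint}. Let $x,y$ be points at which $0<u<\infty$ and $f=\lim_RI_Rb$. The number $\kappa=(f(x)+f(y))/(u(x)+u(y))$ satisfies $|\kappa|\le\|b\|_\infty$, and
$$(f-\kappa u)(x)=-(f-\kappa u)(y)=\frac{u(y)f(x)-u(x)f(y)}{u(x)+u(y)}.$$
We apply Lemma \ref{nodal} to $\pm(b-\kappa)$ and let $R\to\infty$. This proves the second inequality, with $A=CS_\alpha[f]$.

Conversely, assume \eqref{twopoint} and fix $r$. Apply $\MM_r$ in the variable $y$ and use \eqref{super}. For a.e.\ $x$ we obtain
\begin{gather*}
|f(x)\MM_ru(x)-u(x)\MM_rf(x)|\le A\big(u(x)+\MM_ru(x)\big)r^\alpha\le2Au(x)r^\alpha,\\
|f(x)|\,\big(u(x)-\MM_ru(x)\big)\le Au(x)r^\alpha.
\end{gather*}
Thus $N^\LL_\alpha[f]\le3A$, and Theorem \ref{A} applies.
\end{proof}

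\subsection{The counterexample}

Let $n$ and $\alpha$ be as in Theorem \ref{D}(ii), and let $z_j=(j,0,\dots,0)$. We write $\tau(y,\Omega)$ for the exit time of $y+X$ from $\Omega$.

\begin{lemma}\label{domains}
For every $N$ there are bounded open sets $\Omega_0,\dots,\Omega_N$, with disjoint closures, such that $z_j\in\Omega_j$ and $\E\,\tau(z_j,\Omega_j)^a>N$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the closed ray from $z_j$ in the positive direction of the last coordinate. Suppose that $\Omega_0,\dots,\Omega_{i-1}$ have been chosen, and that their closures do not meet $\ell_i,\dots,\ell_N$. The open set
$$D=\R^n\setminus\big(\overline{\Omega_0}\cup\dots\cup\overline{\Omega_{i-1}}\cup\ell_{i+1}\cup\dots\cup\ell_N\big)$$
contains $\ell_i$. It is enough to prove that $\E\,\tau(z_i,D)^a=\infty$, since we can then take a sufficiently large $\Omega_i\Subset D$. By the strong Markov property, it suffices to find a nonempty open set $G$, in the component of $D$ containing $z_i$, with $\E\,\tau(y,D)^a=\infty$ for all $y\in G$.

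If $n\ge3$, rays are polar and Brownian motion is transient. So $\tau(y,D)=\infty$ with positive probability for all $y$ near a distant point of $\ell_i$.

If $n=2$, the function $h(y)=\sqrt{|y|-y_2}$ is harmonic where it is positive, and it is bounded on $\R^2\setminus D$. For large $s>0$, the set $G=\{h>s\}$ is the exterior of a parabola and is contained in $D$. It is reached from $z_i$ within $D$ by going far up along $\ell_i$ and then to the left. Suppose that $y\in G$ and that $\tau=\tau(y,G)$ satisfies $\E\tau^a<\infty$. Since $\alpha\ge1/2$, \eqref{BDG} gives $\E(X^*_\tau)^{1/2}<\infty$. The local martingale $h(y+X_{\min(t,\tau)})$ is then dominated by an integrable variable, so $h(y)=\E h(y+X_\tau)=s$. This contradicts $y\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}{\rm(ii)}]
Fix $N$, take the sets of Lemma \ref{domains}, and choose $T=T_N$ with $\E\min(\tau(z_j,\Omega_j),T)^a>N$ for all $j$. Let $\Omega=\bigcup_j\Omega_j$. For a small $\delta>0$, take $0\le\psi=\psi_N\in C_c^\infty$ which vanishes on $\Omega$ and is positive on $\{\operatorname{dist}(\cdot,\Omega)=\delta\}$. Every path joining two different sets $\Omega_j$ spends a positive time in $\{\psi>0\}$. After multiplying $\psi$ by a large constant we have, by dominated convergence,
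$$\E\int_0^Te^{-\int_0^t\psi(z_j+X_s)ds}\chi_{\Omega_i}(z_j+X_t)\,d(t^a)<\frac1N,\qquad i\ne j.$$
Consider any smooth potential which is at least $\psi$ everywhere and at most $1/T$ on $\Omega$. The associated functions $f_i=I_T\chi_{\Omega_i}$ are continuous, bounded and integrable. By Lemma \ref{size}(i) they belong to $\Lambda^W_{\alpha/2}$, and
$$S_\alpha[f_i]\le C,\qquad f_i(z_i)>N/3,\qquad0\le f_i(z_j)<1/N\quad(j\ne i).$$
By continuity, these inequalities persist when each $z_j$ is replaced by $x+jz$, with $(x,z)$ near $(0,z_1)$. For such $(x,z)$ and any coefficients with $\max_j|c_j|=|c_i|=1$,
\begin{equation}\label{large}
\Big|\sum_{j=0}^Nc_jf_i(x+jz)\Big|\ge\frac N3-1.
\end{equation}

Now let $\varepsilon_N=T_N^{-1/2}$ and
$$V(x)=1+\sum_{N\ge1}\varepsilon_N^{-2}\psi_N\Big(\frac{x-y_N}{\varepsilon_N}\Big).$$
Here the points $y_N$ are chosen so that the sets $y_N+\varepsilon_N(\Omega\cup\operatorname{supp}\psi_N)$, where $\Omega$ is the set constructed for $N$, are disjoint and tend to infinity. For each $N$, the rescaled potential $\varepsilon_N^2V(y_N+\varepsilon_N\,\cdot)$ is of the kind just considered. An inequality \eqref{finite} of a fixed order is preserved by rescaling, with the same constant. Adding zero coefficients, we see that it contradicts \eqref{large} for large $N$.
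\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas, Weighted inequalities for negative powers of Schr\"odinger operators, \emph{J. Math. Anal. Appl.} 348 (2008), 12--27.

\bibitem{Burk} D. L. Burkholder, Exit times of Brownian motion, harmonic majorization, and Hardy spaces, \emph{Adv. Math.} 26 (1977), 182--205.

\bibitem{DGYY} F. Dai, A. Gogatishvili, D. Yang and W. Yuan, Characterizations of Besov and Triebel--Lizorkin spaces via averages on balls, arXiv:1507.08004.

\bibitem{DT} M. De Le\'on-Contreras and J. L. Torrea, Lipschitz spaces adapted to Schr\"odinger operators and regularity properties, \emph{Rev. Mat. Complut.} 34 (2021); arXiv:1901.06898.

\bibitem{DOY} X. T. Duong, E. M. Ouhabaz and L. Yan, Endpoint estimates for Riesz transforms of magnetic Schr\"odinger operators, \emph{Ark. Mat.} 44 (2006), 261--275.

\bibitem{FM} M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.

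\bibitem{H} A. Hejna-{\L}y\.zwa, Lipschitz--Zygmund spaces for one-dimensional Schr\"odinger operators: critical scales and sharp potential conditions, arXiv:2612.00308.

\bibitem{Hdunkl} A. Hejna-{\L}y\.zwa, On Lipschitz spaces, semigroup transference, and heat kernel derivative estimates in Dunkl--Schr\"odinger analysis, arXiv:2608.27714.

\bibitem{HHH} Q. Hong, X. Hou and G. Hu, Lipschitz spaces adapted to Schr\"odinger operators on the Heisenberg group, arXiv:2608.08376.

\bibitem{HXH} Q. Hong, Y. Xu and G. Hu, Littlewood--Paley and Carleson measure characterizations of Lipschitz spaces adapted to Schr\"odinger operators, arXiv:2606.17434.

\bibitem{Lawler} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.

\bibitem{MSTZ} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, Regularity properties of Schr\"odinger operators, \emph{J. Math. Anal. Appl.} 388 (2012), 817--837.

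\bibitem{MS} P. D. Milman and Yu. A. Semenov, Global heat kernel bounds via desingularizing weights, \emph{J. Funct. Anal.} 212 (2004), 373--398.

\bibitem{Muller} M. E. Muller, Some continuous Monte Carlo methods for the Dirichlet problem, \emph{Ann. Math. Statist.} 27 (1956), 569--589.

\bibitem{Poggi} B. Poggi, Applications of the landscape function for Schr\"odinger operators with singular potentials and irregular magnetic fields, \emph{Adv. Math.} 445 (2024).

\bibitem{Shen95} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.

\bibitem{Shen99} Z. Shen, On fundamental solutions of generalized Schr\"odinger operators, \emph{J. Funct. Anal.} 167 (1999), 521--564.

\bibitem{Simon} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

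\bibitem{Taibleson} M. H. Taibleson, On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I, \emph{J. Math. Mech.} 13 (1964), 407--479.

\end{thebibliography}

\end{document}
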